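# Nonvanishing higher derived limits from a single cardinal inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf A$ be the Mardešić–Prasolov inverse system. Bannister derived $\lim^n\mathbf A\neq0$ from $\mathfrak d=\aleph_n$ and $n-1$ weak diamond principles. We show that, for every $n$, the single inequality $2^{\aleph_0}<2^{\aleph_1}$ can replace all of these principles. When $\mathfrak b=\mathfrak d$, the principle $w\diamondsuit(S^2_1)$ alone also suffices. We prove in ZFC that $2^{\aleph_0}\le\aleph_2$ implies $\lim^1\mathbf A\ne0$ or $\lim^2\mathbf A\neq0$, answering a question of Bergfalk, Hrušák and Lambie-Hanson. Finally, Martin's Axiom implies $\lim^n\mathbf A=0$ for all $n\ge3$, so for these $n$ the hypothesis $\mathfrak d=\aleph_n$ alone is not enough.

## 1. Introduction

For $x\in\omega^\omega$ let $I_x=\{(i,j)\in\omega\times\omega: j\le x(i)\}$. The inverse system $\mathbf A$ is indexed by $(\omega^\omega,\le)$. It consists of the groups $\bigoplus_{I_x}\mathbb Z$ and the projections between them. Mardešić and Prasolov [MP] showed that additivity of strong homology requires $\lim^n\mathbf A=0$ for all $n>0$.

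We write $S^m_k=\{\alpha<\omega_m:\operatorname{cf}\alpha=\omega_k\}$. For stationary $S\subseteq\kappa$, the weak diamond $w\diamondsuit(S)$ of Devlin and Shelah [DS] is the following statement: for every $F:2^{<\kappa}\to2$ there is $h:\kappa\to2$ such that $\{\alpha\in S:F(b{\restriction}\alpha)=h(\alpha)\}$ is stationary for every $b\in2^\kappa$.

### Previous results

Dow, Simon and Vaughan [DSV] proved that $\mathfrak d=\aleph_1$ implies $\lim^1\mathbf A\ne0$. In higher degrees, work of Bergfalk [Be], Veličković–Vignati [VV] and Casarosa–Lambie-Hanson [CL] led to the following theorem.

**Theorem (Bannister [Ba]).** *If $\mathfrak d=\aleph_n$ and $w\diamondsuit(S^{k+1}_k)$ holds for all $1\le k<n$, then $\lim^n\mathbf A\neq0$.*

These hypotheses entail $2^{\aleph_1}<2^{\aleph_2}<\dots<2^{\aleph_n}$. More recently, Casarosa [Cas] obtained $\lim^2\mathbf A\ne0$ from $\mathfrak d=2^{\aleph_0}=\aleph_2$ and $\clubsuit(S^2_1)$. If the coefficient group $\mathbb Z$ is replaced by $\bigoplus_{\omega_n}\mathbb Z$, then $\mathfrak d=\aleph_n$ suffices without any guessing principle [CL].

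It is also consistent that $\lim^n\mathbf A=0$ for all $n>0$ [BL], even with $2^{\aleph_0}=\aleph_{\omega+1}$ [BHL]. The best lower bound for the continuum in such a model was $\aleph_2$. Whether $\aleph_2$ can be ruled out is [BHL, Question 7.3], which is still open in [Cas].

### New results

**Theorem A.** *Suppose $\mathfrak d=\aleph_n$, where $2\le n<\omega$. Each of the following implies $\lim^n\mathbf A\neq0$.*

1. *$2^{\aleph_0}<2^{\aleph_1}$.*
2. *$w\diamondsuit(S^{k+1}_k)$ holds for $k=1$ and for every $k$ with $\mathfrak b\le\aleph_k<\mathfrak d$.*

Part (2) contains Bannister's theorem. When $\mathfrak b=\mathfrak d$ it uses one weak diamond instead of $n-1$.

Part (1) applies in models where all of Bannister's weak diamonds fail. For example, start from GCH and add $\aleph_{n+1}$ Cohen subsets of $\omega_1$, and then $\aleph_n$ Cohen reals. Part (1) also shows that if $2^{\aleph_0}<2^{\aleph_1}$ and $\lim^n\mathbf A=0$ for all $n>0$, then $\mathfrak d\ge\aleph_{\omega+1}$.

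**Theorem B.** *Suppose $\mathfrak d=\aleph_2$. If $\mathfrak b=\aleph_2$ or $2^{\aleph_0}<2^{\aleph_2}$, then $\lim^2\mathbf A\ne0$. Consequently, ZFC proves*
$$2^{\aleph_0}\le\aleph_2\ \Longrightarrow\ {\lim}^1\mathbf A\neq0\ \text{ or }\ {\lim}^2\mathbf A\neq0 .$$

This answers [BHL, Question 7.3] and raises the lower bound above to $\aleph_3$.

**Theorem C.**

1. *If $\mathrm{MA}_{\aleph_2}$ holds and $\mathfrak d=\aleph_n$ with $n<\omega$, then $\lim^n\mathbf A=0$.*
2. *$\mathrm{MA}+\neg\mathrm{CH}$ implies that $\lim^2\mathbf A\ne0$ and that $\lim^n\mathbf A=0$ for all $n\ge3$.*

Thus, for every $n\ge3$, Theorem A becomes false if its extra hypotheses are dropped, even when $\mathfrak b=\mathfrak d=2^{\aleph_0}$. Part (2) also gives a negative answer to [BL, Question 7.3], which asks whether all the higher limits vanish after forcing MA by an iteration of weakly compact length.

We do not decide whether $\mathfrak d=\aleph_2$ alone implies $\lim^2\mathbf A\neq0$. By Theorem B, a counterexample must satisfy $\mathfrak b=\aleph_1$ and $2^{\aleph_0}=2^{\aleph_2}$. The exact least value of the continuum compatible with simultaneous vanishing also remains open.

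The idea behind Theorem A is that the large coefficient group of [CL] is already present for integer coefficients. We find it in an ultrapower of $\mathbb Z$ for part (1), and in the first cohomology of an $\omega_1$-tower for part (2).

## 2. Preliminaries

### Coherent families

Let $X\subseteq\omega^\omega$ and $E\subseteq\omega\times\omega$. For $\vec x\in X^k$ put $E_{\vec x}=E\cap I_{x_0}\cap\dots\cap I_{x_{k-1}}$. A *$k$-family on $(X,E)$* is a system of functions $\Phi_{\vec x}:E_{\vec x}\to\mathbb Z$, for $\vec x\in X^k$, that is alternating in $\vec x$. A $0$-family is a single function $E\to\mathbb Z$.

We write $=^*$ for equality at all but finitely many points. Let $C^k(X,E)$ be the group of $k$-families, with $\Phi$ and $\Phi'$ identified when $\Phi_{\vec x}=^*\Phi'_{\vec x}$ for every $\vec x$. Define $d:C^k\to C^{k+1}$ by
$$(d\Phi)_{\vec x}=\sum_{i\le k}(-1)^i\,\Phi_{\vec x^i}{\restriction}E_{\vec x},$$
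where $\vec x^i$ is $\vec x$ with its $i$th entry removed. Then $dd=0$.

A family $\Phi$ is *coherent* if $d\Phi=0$, and *trivial* if $\Phi=d\Psi$ for some $\Psi$. For $k\ge1$, let $H^k(X,E)$ be the group of coherent $k$-families modulo the trivial ones. We omit $E$ when $E=\omega\times\omega$.

Restriction to a smaller $X$ or $E$ commutes with $d$. So does extension by zero to a larger $E$. We use the following known facts, in which $k\geq1$.

**(F1)** $\lim^k\mathbf A=0$ if and only if $H^k(\omega^\omega)=0$. See [Be, Theorem 3.3].

**(F2)** (Goblot) If $|X|<\aleph_k$, then $H^k(X,E)=0$. See [CL, Proposition 2.7].

**(F3)** Suppose $X\subseteq Y$ is $\le^*$-cofinal in $Y$. Then every coherent $k$-family on $(X,E)$ extends to a coherent family on $(Y,E)$. Moreover, a coherent $k$-family on $(Y,E)$ is trivial if and only if its restriction to $X$ is trivial. See [CL, Proposition 2.4] and [Cas, §2].

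**(F4)** (Hausdorff's construction) Let $\operatorname{cf}\gamma=\omega_1$, and let $\langle A_\beta:\beta<\gamma\rangle$ be a strictly $\subseteq^*$-increasing sequence of subsets of a countable set. Then there are sets $B_\beta\subseteq A_\beta$ such that:

- $B_{\beta'}\cap A_\beta=^*B_\beta$ whenever $\beta<\beta'<\gamma$;
- no set $B$ satisfies $B\cap A_\beta=^*B_\beta$ for cofinally many $\beta$.

We call $\langle B_\beta\rangle$ a *gap* on $\langle A_\beta\rangle$. This is [T, Theorem 3.3.13], applied along a cofinal $\omega_1$-sequence.

**(F5)** (Canjar [Can]) There is a nonprincipal ultrafilter $\mathcal U$ on $\omega$ such that the linear order $\omega^\omega/\mathcal U$ has cofinality $\operatorname{cf}(\mathfrak d)$.

### Filtrations

Let $\kappa$ be regular and uncountable. A *filtration of $X$ of length $\kappa$* is a continuous increasing sequence $\langle X_\alpha:\alpha<\kappa\rangle$ of sets of size $<\kappa$ with union $X$, together with chosen points $y_\alpha\in X_{\alpha+1}\setminus X_\alpha$.

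**Lemma 2.1.** *Let $(X_\alpha,y_\alpha)_{\alpha<\omega_1}$ be a filtration of $X$. Suppose that each $Z_\alpha\subseteq I_{y_\alpha}$ has finite intersection with $I_x$ for every $x\in X_\alpha$. Given any functions $\varphi_\alpha:Z_\alpha\to\mathbb Z$, there is a coherent $\Theta\in C^1(X)$ with $\Theta_{y_\alpha}{\restriction}Z_\alpha=^*\varphi_\alpha$ for all $\alpha$.*

*Proof.* Start with $0$ on $X_0$ and take unions at limits. Given $\Theta{\restriction}X_\alpha$, use (F2) to find $\psi:\omega\times\omega\to\mathbb Z$ trivializing it. Change $\psi$ on $Z_\alpha$ to agree with $\varphi_\alpha$. It still trivializes $\Theta{\restriction}X_\alpha$. Put $\Theta_x=\psi{\restriction}I_x$ for $x\in X_{\alpha+1}\setminus X_\alpha$. ∎

**Lemma 2.2.** *Assume $w\diamondsuit(S)$ for $S\subseteq\kappa$, and fix a filtration of $X$ of length $\kappa$. Let $j\geq 1$, and let $F_\alpha:C^j(X_\alpha,E)\to2$ be given for $\alpha\in S$. Then there is $h:\kappa\to2$ such that for every $\Upsilon\in C^j(X,E)$ some $\alpha\in S$ satisfies $h(\alpha)=F_\alpha(\Upsilon{\restriction}X_\alpha)$.*

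*Proof.* A representative of $\Upsilon$ is a subset of $X^j\times\omega\times\omega\times\mathbb Z$. Fix a bijection of this set with $\kappa$. For club many $\alpha$ it maps $X_\alpha^j\times\omega\times\omega\times\mathbb Z$ onto $\alpha$. Transfer the functions $F_\alpha$ along it and apply $w\diamondsuit(S)$. ∎

### The twisting construction

The following construction goes back to [Be]. Let $k\ge2$, and fix a filtration $(X_\alpha,y_\alpha)_{\alpha<\kappa}$ of $X$ with $H^k(X_\alpha,E)=0$ for all $\alpha$. By (F2), this condition is automatic when $\kappa=\omega_k$.

We build a coherent $\Phi\in C^k(X,E)$ by recursion, starting with $0$ on $X_0$ and taking unions at limits. Given $\Phi{\restriction}X_\alpha$, proceed as follows.

1. Take $\Psi^\alpha\in C^{k-1}(X_\alpha,E)$ with $d\Psi^\alpha=\Phi{\restriction}X_\alpha$. We use a fixed choice function, so $\Psi^\alpha$ depends only on $\alpha$ and $\Phi{\restriction}X_\alpha$.
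2. Choose any coherent $\Theta^\alpha\in C^{k-1}(X_\alpha,E)$, called the *twist at $\alpha$*. When no twist is specified, it is $0$.
3. Extend $\Psi^\alpha+\Theta^\alpha$ to $X_{\alpha+1}$ by assigning $0$ to all new tuples. Let $\Phi{\restriction}X_{\alpha+1}$ be the image of this extension under $d$.

Since $d\Theta^\alpha=0$, step 3 does extend $\Phi{\restriction}X_\alpha$.

Now let $\Upsilon\in C^{k-1}(X,E)$ be arbitrary. Define $\Upsilon^{(\alpha)}\in C^{k-2}(X_\alpha,E)$ by letting $\Upsilon^{(\alpha)}_{\vec z}$ be $\Upsilon_{y_\alpha\vec z}$, extended by zero outside $I_{y_\alpha}$. For $\vec x\in X_\alpha^{k-1}$, the definitions give $\Phi_{y_\alpha\vec x}=^*(\Psi^\alpha+\Theta^\alpha)_{\vec x}$ and $(d\Upsilon)_{y_\alpha\vec x}=^*(\Upsilon-d\Upsilon^{(\alpha)})_{\vec x}$ on $E_{y_\alpha\vec x}$. Hence

$$(\Phi-d\Upsilon)_{y_\alpha\vec x}=^*\big(\Psi^\alpha+\Theta^\alpha-\Upsilon{\restriction}X_\alpha+d\Upsilon^{(\alpha)}\big)_{\vec x}\quad\text{on }E_{y_\alpha\vec x}.\tag{$*$}$$

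## 3. Proof of Theorem A(1)

### Stepping up without guessing

Let $\Lambda$ be the real interval $(1,\infty)$. For $\xi\in\Lambda$ put $t_\xi(i)=\lfloor\xi^i\rfloor$. Comparing growth rates gives:

**(†)** Every nontrivial rational linear combination of the functions $t_\xi$ is nonzero at all but finitely many $i$.

We also regard $t_\xi$ as the function $(i,j)\mapsto t_\xi(i)$ on $\omega\times\omega$.

Fix $E$ and a collection $\mathcal X$ of subsets of $\omega^\omega$. A *support function* assigns a set $\operatorname{supp}\Gamma\subseteq\Lambda$ to each $\Gamma\in C^k(X,E)$, for $X\in\mathcal X$ and $k\ge1$. The family $\Gamma$ need not be coherent. We require:

**(S1)** $\operatorname{supp}0=\emptyset$, $\ |\operatorname{supp}\Gamma|\le|X|+\aleph_0$, and $\operatorname{supp}(\Gamma\pm\Gamma')\subseteq\operatorname{supp}\Gamma\cup\operatorname{supp}\Gamma'$.

A filtration of $X\in\mathcal X$ by members of $\mathcal X$ is *adapted* if the following hold for all $k\geq1$, all $\alpha$ and all $\Delta\in C^k(X_\alpha,E)$.

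**(S2)** If $\alpha$ is a limit ordinal, then $\operatorname{supp}\Delta\subseteq\bigcup_{\beta<\alpha}\operatorname{supp}(\Delta{\restriction}X_\beta)$.

**(S3)** If $\Gamma\in C^{k+1}(X,E)$ and $\Gamma_{y_\alpha\vec x}=^*\Delta_{\vec x}$ on $E_{y_\alpha\vec x}$ for all $\vec x\in X_\alpha^k$, then $\operatorname{supp}\Delta\subseteq\operatorname{supp}\Gamma$.

Call $X\in\mathcal X$ *$k$-rich* if for every $\Xi\subseteq\Lambda$ of size $\aleph_k$ there is a coherent $\Phi\in C^k(X,E)$ such that
$$\Xi\cap\operatorname{supp}(\Phi-d\Upsilon)\ne\emptyset\quad\text{for every }\Upsilon\in C^{k-1}(X,E).$$
Such a $\Phi$ is nontrivial. So if $X$ is $k$-rich and $\aleph_k\le2^{\aleph_0}$, then $H^k(X,E)\ne0$.

The next lemma is modelled on Bannister's proof [Ba, §5] of the large-coefficient theorem of [CL].

**Lemma 3.1.** *Let $k\ge2$. Suppose $X$ has an adapted filtration of length $\omega_k$ such that $X_\alpha$ is $(k-1)$-rich for every $\alpha\in S^k_{k-1}$. Then $X$ is $k$-rich.*

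*Proof.* Write $S=S^k_{k-1}$, and let $\Xi\subseteq\Lambda$ have size $\aleph_k$. Run the twisting construction. At stage $\alpha\in S$, choose a set $\Xi_\alpha\subseteq\Xi$ of size $\aleph_{k-1}$ that is disjoint from
$$\operatorname{supp}\Psi^\alpha\cup\bigcup_{\beta\in S\cap\alpha}\Xi_\beta .$$
This is possible because the displayed set has size at most $\aleph_{k-1}$. Let the twist $\Theta^\alpha$ witness the $(k-1)$-richness of $X_\alpha$ for $\Xi_\alpha$.

Let $\Phi$ be the resulting family, and let $\Upsilon\in C^{k-1}(X,E)$. Each set $\operatorname{supp}(\Upsilon{\restriction}X_\beta)$ meets at most $\aleph_{k-1}$ of the pairwise disjoint sets $\Xi_\alpha$. So there is $f(\beta)<\omega_k$ such that it misses $\Xi_\alpha$ for all $\alpha\in S$ above $f(\beta)$.

Take $\alpha\in S$ closed under $f$. By (S2), $\Xi_\alpha$ misses $\operatorname{supp}(\Upsilon{\restriction}X_\alpha)$. By construction, it also misses $\operatorname{supp}\Psi^\alpha$. Put
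$$\Delta=\Psi^\alpha+\Theta^\alpha-\Upsilon{\restriction}X_\alpha+d\Upsilon^{(\alpha)} .$$
By the choice of $\Theta^\alpha$, the set $\Xi_\alpha$ meets the support of
$$\Theta^\alpha+d\Upsilon^{(\alpha)}=\Delta-\Psi^\alpha+\Upsilon{\restriction}X_\alpha .$$
By (S1), it therefore meets $\operatorname{supp}\Delta$. Finally, $\operatorname{supp}\Delta\subseteq\operatorname{supp}(\Phi-d\Upsilon)$ by $(*)$ and (S3). ∎

### Using Canjar's ultrafilter

For the rest of this section and for Section 4, assume $\mathfrak d=\aleph_n$ and fix $\mathcal U$ as in (F5). For $1\le m\le k$, call $X\subseteq\omega^\omega$ an *$(m,k)$-set* if:

- $|X|=\aleph_k$;
- every subset of $X$ of size $<\aleph_m$ has a $\le^*$-upper bound in $X$;
- every subset of $X$ of size $<\aleph_k$ has a strict $<_{\mathcal U}$-upper bound in $X$.

A dominating family of size $\aleph_n$ is an $(m,n)$-set whenever $\aleph_m\le\mathfrak b$. In particular, it is a $(1,n)$-set.

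**Lemma 3.2.** *If $m<k$, then every $(m,k)$-set $X$ has a filtration of length $\omega_k$ such that $x<_{\mathcal U}y_\alpha$ for all $x\in X_\alpha$, and such that $X_\alpha$ is an $(m,k-1)$-set for all $\alpha\in S^k_{k-1}$.*

*Proof.* For $m\le j<\omega$, the order $([\omega_j]^{<\aleph_m},\subseteq)$ has a cofinal subset of size $\aleph_j$. This follows by induction on $j$, since each of its members is bounded in $\omega_j$.

Enumerate $X$ in type $\omega_k$. By the preceding fact, we can choose a continuous chain of sets $X_\alpha\subseteq X$ of size $\aleph_{k-1}$ such that $X_{\alpha+1}$ contains:

- the $\alpha$th element of $X$;
- a strict $<_{\mathcal U}$-upper bound $y_\alpha$ of $X_\alpha$;
- a $\le^*$-upper bound for each subset of $X_\alpha$ of size $<\aleph_m$.

If $\operatorname{cf}\alpha=\omega_{k-1}$, then every subset of $X_\alpha$ of size $<\aleph_{k-1}$ lies in some $X_\beta$ with $\beta<\alpha$. The required bounds lie in $X_{\beta+1}$. ∎

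Now let $E=\omega\times\omega$, and let $\mathcal X$ consist of all subsets of $\omega^\omega$. By (†), the classes of the $t_\xi$ are linearly independent in the rational vector space $V=\mathbb Q^\omega/\mathcal U$. Extend them to a basis, and let $\lambda_\xi:V\to\mathbb Q$ give the coefficient of $t_\xi$. For each $v\in V$, only finitely many $\lambda_\xi(v)$ are nonzero.

Suppose $p\in\omega^\omega$, and $\varphi$ is an integer-valued function defined at $(i,p(i))$ for $\mathcal U$-almost all $i$. Let $\varphi[p]\in V$ be the class of $i\mapsto\varphi(i,p(i))$. Finite changes to $\varphi$ do not affect this class.

For $\Gamma\in C^k(X)$, let $\operatorname{supp}\Gamma$ be the set of $\xi\in\Lambda$ such that
$$\lambda_\xi(\Gamma_{\vec x}[p])\ne0\quad\text{for some }\vec x\in X^k\text{ and some }p\in X\text{ with }p\le_{\mathcal U}x_0,\dots,x_{k-1}.$$
Each pair $(\vec x,p)$ contributes finitely many $\xi$, so (S1) holds.

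The filtrations of Lemma 3.2 are adapted. Condition (S2) holds because a witness $(\vec x,p)$ involves only finitely many elements. For (S3), if $(\vec x,p)$ witnesses $\xi\in\operatorname{supp}\Delta$, then $p<_{\mathcal U}y_\alpha$, and so $(y_\alpha\vec x,p)$ witnesses $\xi\in\operatorname{supp}\Gamma$.

**Lemma 3.3.** *If $2^{\aleph_0}<2^{\aleph_1}$, then every $(1,1)$-set $X$ is $1$-rich.*

*Proof.* Choose a filtration of $X$ of length $\omega_1$ and elements $u_\alpha\in X$ such that $u_\alpha$ is a $\le^*$-upper bound of $X_\alpha$ and $u_\alpha<_{\mathcal U}y_\alpha$. The set
$$Z_\alpha=\{(i,y_\alpha(i)):y_\alpha(i)>u_\alpha(i)\}$$
has finite intersection with $I_x$ for every $x\in X_\alpha$.

Given $\Xi$, fix $\xi\in\Xi$. As $\psi$ ranges over $\mathbb Z^{\omega\times\omega}$, there are at most $2^{\aleph_0}$ sequences $\langle\lambda_\xi(\psi[y_\alpha]):\alpha<\omega_1\rangle$. Choose $s\in\{0,1\}^{\omega_1}$ that is not among them.

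By Lemma 2.1 there is a coherent $\Phi\in C^1(X)$ with $\Phi_{y_\alpha}=^*s(\alpha)t_\xi$ on $Z_\alpha$. Then $\lambda_\xi(\Phi_{y_\alpha}[y_\alpha])=s(\alpha)$ for all $\alpha$. So for every $\psi$ there is $\alpha$ with $\lambda_\xi\big((\Phi-d\psi)_{y_\alpha}[y_\alpha]\big)\neq0$. That is, $\xi\in\operatorname{supp}(\Phi-d\psi)$. ∎

*Proof of Theorem A(1).* By Lemmas 3.1–3.3 and induction on $k$, every $(1,k)$-set is $k$-rich. A dominating family $X$ of size $\aleph_n$ is a $(1,n)$-set, and $\aleph_n\le2^{\aleph_0}$. Thus $H^n(X)\ne0$. Now apply (F3) and (F1). ∎

## 4. Proof of Theorem A(2)

We first treat towers, using Lemma 3.1 with a different support function.

**Proposition 4.1.** *Let $1\le m<\omega$. Suppose $X=\{x_\beta:\beta<\omega_m\}$, and the sets $A_\beta=E\cap I_{x_\beta}$ are strictly $\subseteq^*$-increasing. If $m=1$, or if $w\diamondsuit(S^2_1)$ holds, then $H^m(X,E)\ne0$.*

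*Proof.* Identify $x_\beta$ with $\beta$. For each $\gamma\le\omega_m$ of cofinality $\omega_1$, fix a gap $\langle B^\gamma_\beta:\beta<\gamma\rangle$ on $\langle A_\beta:\beta<\gamma\rangle$. Let $\theta^\gamma_\beta:A_\beta\to\{0,1\}$ be the characteristic function of $B_\beta^\gamma$.

The family $\theta^\gamma$ is coherent. It is nontrivial, because for a trivialization $\psi$ the set $\{\psi\ne0\}$ would contradict (F4). This settles $m=1$, so assume $m\ge2$.

*The support function.* Let $\gamma\in S^m_1$. Consider the subspace of $\prod_{\beta<\gamma}\mathbb Q^{A_\beta}$ consisting of those $\langle\varphi_\beta\rangle$ for which some $\psi:E\to\mathbb Q$ satisfies $\varphi_\beta=^*\psi{\restriction}A_\beta$ for club many $\beta<\gamma$. Let $V_\gamma$ be the quotient by this subspace. A sequence determines an element of $V_\gamma$ even if it is given only on a club, and each term only up to finite changes.

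The elements $t_\xi\theta^\gamma$, for $\xi\in\Lambda$, are linearly independent in $V_\gamma$. Indeed, let $t$ be a nontrivial rational combination of the $t_\xi$. By (†), $t$ has only finitely many zeros on each $A_\beta$. If $t\theta^\gamma_\beta=^*\psi{\restriction}A_\beta$ for club many $\beta$, then $\{\psi\ne0\}\cap A_\beta=^*B^\gamma_\beta$ for these $\beta$, contradicting (F4).

Extend these elements to a basis of $V_\gamma$, and let $\lambda_{\gamma,\xi}$ give the coefficient of $t_\xi\theta^\gamma$.

Let $\mathcal X$ consist of the sets $D\subseteq\omega_m$ that are closed below their supremum. For $\Gamma\in C^k(D,E)$, let $\operatorname{supp}\Gamma$ be the set of $\xi$ such that
$$\lambda_{\gamma,\xi}\big(\langle\Gamma_{\vec y\beta}:\beta\in D\cap\gamma\rangle\big)\ne0$$
for some $\gamma\in D\cap S^m_1$ with $\sup(D\cap\gamma)=\gamma$ and some $\vec y\in(D\setminus\gamma)^{k-1}$. This makes sense because $D\cap\gamma$ is club in $\gamma$ and $E_{\vec y\beta}=^*A_\beta$.

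Each pair $(\gamma,\vec y)$ contributes finitely many $\xi$, so (S1) holds. Also, if $D'\subseteq D$ are both in $\mathcal X$, then $\operatorname{supp}(\Gamma{\restriction}D')\subseteq\operatorname{supp}\Gamma$, since an element of $V_\gamma$ is determined by any club.

*Claim. For $2\le k\le m$, every $D\in\mathcal X$ whose order type has cofinality $\omega_k$ is $k$-rich.*

We argue by induction on $k$. By (F3) and the inclusion just noted, we may replace $D$ by a closed cofinal subset. So assume that $D$ has order type $\omega_k$, with increasing enumeration $\langle\gamma_\alpha:\alpha<\omega_k\rangle$.

Filter $D$ by $D_\alpha=D\cap\gamma_\alpha$ and $y_\alpha=\gamma_\alpha$. This filtration is adapted. For (S2), a witness $(\gamma,\vec y)$ in $D_\alpha$ already lies in some earlier $D_{\alpha'}$, and $D_{\alpha'}\cap\gamma=D_\alpha\cap\gamma$. For (S3), a witness $(\gamma,\vec y)$ for $\Delta$ yields the witness $(\gamma,\gamma_\alpha\vec y)$ for $\Gamma$. So for $k\ge3$ the claim follows from Lemma 3.1 and the induction hypothesis.

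Let $k=2$. Given $\Xi$, fix $\xi\in\Xi$. For $\alpha\in S^2_1$ the set $D_\alpha$ is club in $\gamma_\alpha$, so we can define a homomorphism $\ell_\alpha:C^1(D_\alpha,E)\to\mathbb Q$ by
$$\ell_\alpha(\Delta)=\lambda_{\gamma_\alpha,\xi}\big(\langle\Delta_\beta:\beta\in D_\alpha\rangle\big).$$
It vanishes on trivial families. Let $F_\alpha(\Delta)=1$ if $\ell_\alpha(\Delta)>0$, and $F_\alpha(\Delta)=0$ otherwise. Obtain $h$ from Lemma 2.2.

Run the twisting construction. At $\alpha\in S^2_1$, choose an integer $c_\alpha$ such that $\ell_\alpha(\Psi^\alpha)+c_\alpha>0$ if and only if $h(\alpha)=0$. Use the twist $\Theta^\alpha=c_\alpha t_\xi\theta^{\gamma_\alpha}{\restriction}D_\alpha$.

Given $\Upsilon\in C^1(D,E)$, take $\alpha\in S^2_1$ with $h(\alpha)=F_\alpha(\Upsilon{\restriction}D_\alpha)$. Exactly one of the numbers $\ell_\alpha(\Psi^\alpha)+c_\alpha$ and $\ell_\alpha(\Upsilon{\restriction}D_\alpha)$ is positive. So $(*)$ gives
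$$\lambda_{\gamma_\alpha,\xi}\big(\langle(\Phi-d\Upsilon)_{\gamma_\alpha\beta}:\beta\in D_\alpha\rangle\big)=\ell_\alpha(\Psi^\alpha)+c_\alpha-\ell_\alpha(\Upsilon{\restriction}D_\alpha)\neq0 .$$
Thus $\xi\in\operatorname{supp}(\Phi-d\Upsilon)$, and the claim is proved.

Apply the claim to $D=\omega_m$. Since the $x_\beta$ are distinct, $\aleph_m\le2^{\aleph_0}$. Hence $H^m(X,E)\ne0$. ∎

Above $\mathfrak b$ we use the weak diamond step of [VV, CL, Ba], which we include for completeness.

*Proof of Theorem A(2).* Let $\mathfrak b=\aleph_m$. Call $E$ *large for $X$* if $\{i:(i,x(i))\in E\}\in\mathcal U$ for every $x\in X$. We prove the following by induction on $k$, for $m\le k\le n$:

> If $X$ is an $(m,k)$-set and $E$ is large for $X$, then $H^k(X,E)\neq0$.

The theorem follows from (F3) and (F1), by taking $X$ to be a dominating family of size $\aleph_n$ and $E=\omega\times\omega$.

Let $k=m$. Recursively choose a sequence $\langle x_\beta:\beta<\omega_m\rangle$ in $X$ that is $\le^*$-increasing, $\le^*$-cofinal in $X$, and strictly $<_{\mathcal U}$-increasing. If $\beta<\beta'$, then $(i,x_{\beta'}(i))\in(E\cap I_{x_{\beta'}})\setminus I_{x_\beta}$ for $\mathcal U$-almost all $i$. So Proposition 4.1 applies, and (F3) gives $H^m(X,E)\ne0$.

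Let $k>m$. Then $w\diamondsuit(S)$ holds for $S=S^k_{k-1}$. Take a filtration from Lemma 3.2. For $\alpha\in S$, the set $E^\alpha=E\cap I_{y_\alpha}$ is large for the $(m,k-1)$-set $X_\alpha$. By the induction hypothesis and extension by zero, there is a coherent $\Omega^\alpha\in C^{k-1}(X_\alpha,E)$ whose restriction to $(X_\alpha,E^\alpha)$ is nontrivial.

Given $\Delta\in C^{k-1}(X_\alpha,E)$, let $\Psi$ be the trivialization of $d\Delta$ selected by the choice function of the twisting construction. Let $F_\alpha(\Delta)$ be some $\varepsilon\in\{0,1\}$ such that $\Psi+\varepsilon\Omega^\alpha-\Delta$ is nontrivial on $(X_\alpha,E^\alpha)$. Such an $\varepsilon$ exists because the two candidates differ by $\Omega^\alpha$.

Obtain $h$ from Lemma 2.2, and build $\Phi$ using the twists $h(\alpha)\Omega^\alpha$ for $\alpha\in S$. Suppose $\Phi=d\Upsilon$. Take $\alpha\in S$ with $h(\alpha)=F_\alpha(\Upsilon{\restriction}X_\alpha)$. Since $d(\Upsilon{\restriction}X_\alpha)=\Phi{\restriction}X_\alpha$, the selected trivialization is $\Psi^\alpha$. So $\Psi^\alpha+h(\alpha)\Omega^\alpha-\Upsilon{\restriction}X_\alpha$ is nontrivial on $(X_\alpha,E^\alpha)$. But by $(*)$ it equals $-d\Upsilon^{(\alpha)}$ there, a contradiction. ∎

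## 5. Proof of Theorem B

When there is a scale, it is enough to bound a potential trivialization, and there is no need to guess it.

**Proposition 5.1.** *Suppose $\mathfrak b=\mathfrak d=\kappa\ge\aleph_2$, and $H^2(Y)=0$ for all $Y\subseteq\omega^\omega$ of size $<\kappa$. Then $\lim^2\mathbf A\ne0$.*

*Proof.* Let $X=\{x_\alpha:\alpha<\kappa\}$ be $<^*$-increasing and dominating. Filter it by $X_\alpha=\{x_\beta:\beta<\alpha\}$ and $y_\alpha=x_\alpha$. For $\varphi:I_x\to\mathbb Z$, define $\|\varphi\|\in\omega^\omega$ by $\|\varphi\|(i)=\max_{j\le x(i)}|\varphi(i,j)|$.

Run the twisting construction with $k=2$. Suppose $\operatorname{cf}\alpha=\omega_1$. Since $|\alpha|<\mathfrak b$, there is an everywhere positive $z_\alpha\in\omega^\omega$ such that $x_\alpha\le^*z_\alpha$ and $\|\Psi^\alpha_{x_\beta}\|\le^*z_\alpha$ for all $\beta<\alpha$. Take a gap $\langle B^\alpha_\beta:\beta<\alpha\rangle$ on $\langle I_{x_\beta}:\beta<\alpha\rangle$, and use the coherent twist
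$$\Theta^\alpha_{x_\beta}(i,j)=\begin{cases}5z_\alpha(i)&\text{if }(i,j)\in B^\alpha_\beta,\\0&\text{otherwise.}\end{cases}$$

Suppose the resulting $\Phi$ equals $d\Upsilon$. For each $\beta$, choose $f(\beta)<\kappa$ with $\|\Upsilon_{x_\beta}\|\le^*x_{f(\beta)}$. Take $\alpha<\kappa$ of cofinality $\omega_1$ that is closed under $f$. For $\beta<\alpha$, $(*)$ gives
$$\Upsilon_{x_\alpha}+\Theta^\alpha_{x_\beta}=\Upsilon_{x_\beta}-\Psi^\alpha_{x_\beta}$$
at all but finitely many points of $I_{x_\beta}$. The right side has absolute value at most $2z_\alpha(i)$ at all but finitely many points $(i,j)$ of $I_{x_\beta}$. So the set
$$B=\{(i,j)\in I_{x_\alpha}:|\Upsilon_{x_\alpha}(i,j)|>2z_\alpha(i)\}$$
satisfies $B\cap I_{x_\beta}=^*B^\alpha_\beta$ for every $\beta<\alpha$. This contradicts (F4). Hence $H^2(X)\neq0$, and (F3) and (F1) finish the proof. ∎

When $\mathfrak b=\aleph_1$, we arrange that every twist is detected on one fixed set of size $\aleph_1$, and then we count.

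**Lemma 5.2.** *Assume $\mathfrak d>\aleph_1$. Let $L=\{f_\eta:\eta<\omega_1\}$ be a $\le^*$-unbounded set of increasing functions, and let $L\subseteq Y\subseteq\omega^\omega$ with $|Y|=\aleph_1$. Then there are a coherent $\Omega\in C^1(Y)$ and $g\in\omega^\omega$ such that the restriction of $\Omega$ to $(L,I_y)$ is nontrivial for every $y\ge^*g$.*

*Proof.* Since $L$ is unbounded, we can choose a filtration $(Y_\eta,z_\eta)_{\eta<\omega_1}$ of $Y$ and functions $u_\eta\in\omega^\omega$ such that $u_\eta$ is a $\le^*$-upper bound of $Y_\eta$, $z_\eta\in L$, and $z_\eta\not\le^*u_\eta$. The set $W_\eta=\{i:z_\eta(i)>u_\eta(i)\}$ is infinite.

Since $\mathfrak d>\aleph_1$, there is an increasing $g$ that is not $\le^*$-below any of the functions $i\mapsto u_\eta(\min(W_\eta\setminus i))$. (This device is also used in [CL, Cas].) Because $g$ is increasing, each set $W'_\eta=\{i\in W_\eta:g(i)>u_\eta(i)\}$ is infinite. Put
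$$Z_\eta=\{(i,u_\eta(i)+1):i\in W'_\eta\}\subseteq I_{z_\eta}\cap I_g .$$
This set has finite intersection with $I_x$ for each $x\in Y_\eta$.

By Lemma 2.1 there is a coherent $\Omega\in C^1(Y)$ such that
$$\Omega_{z_\eta}(i,u_\eta(i)+1)=f_\eta(i^+)\quad\text{for almost all }i\in W'_\eta,$$
where $i^+$ is the next element of $W'_\eta$ after $i$.

Suppose $y\ge^*g$, and $\psi:I_y\to\mathbb Z$ trivializes $\Omega$ on $(L,I_y)$. Define
$$w(l)=\max\{|\psi(i,j)|:i\le l,\ j\le y(i)\}.$$
Fix $\eta$. For large $l$, let $i$ be the largest element of $W'_\eta$ with $i\le l$. Then $w(l)\ge f_\eta(i^+)\ge f_\eta(l)$. So $w$ bounds $L$, a contradiction. ∎

**Proposition 5.3.** *If $\mathfrak b=\aleph_1$, $\mathfrak d=\aleph_2$ and $2^{\aleph_1}<2^{\aleph_2}$, then $\lim^2\mathbf A\neq0$.*

*Proof.* Fix $L$ as in Lemma 5.2 and a dominating family $X\supseteq L$ of size $\aleph_2$. Every function is $\le^*$-below $\aleph_2$ members of $X$. So, using Lemma 5.2 at each step, we can build a filtration $(X_\alpha,y_\alpha)_{\alpha<\omega_2}$ of $X$ with $X_0=L$, together with coherent families $\Omega^\alpha\in C^1(X_\alpha)$ that are nontrivial on $(L,I_{y_\alpha})$.

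For $s\in2^{\omega_2}$, let $\Phi^s\in C^2(X)$ be built using the twists $s(\alpha)\Omega^\alpha$. Suppose every $\Phi^s$ is trivial, say $\Phi^s=d\Upsilon^s$. Since $|C^1(L)|\le2^{\aleph_1}<2^{\aleph_2}$, there are $s\ne s'$ with $\Upsilon^s{\restriction}L=\Upsilon^{s'}{\restriction}L$.

Let $\alpha$ be least with $s(\alpha)\neq s'(\alpha)$. The two constructions agree on $X_\alpha$, so they use the same $\Psi^\alpha$. Subtracting the two instances of $(*)$ gives
$$\pm\,\Omega^\alpha_x=^*\Upsilon^{s'}_{y_\alpha}-\Upsilon^s_{y_\alpha}\quad\text{on }I_x\cap I_{y_\alpha}\qquad(x\in L),$$
with a sign independent of $x$. This contradicts the choice of $\Omega^\alpha$. Hence $H^2(X)\ne0$, and (F3) and (F1) apply. ∎

*Proof of Theorem B.* If $\mathfrak b=\aleph_2$, use Proposition 5.1 and (F2). Otherwise $\mathfrak b=\aleph_1$ and $2^{\aleph_0}<2^{\aleph_2}$. Then either $2^{\aleph_0}<2^{\aleph_1}$ and Theorem A(1) applies, or $2^{\aleph_1}<2^{\aleph_2}$ and Proposition 5.3 applies.

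Now suppose $2^{\aleph_0}\le\aleph_2$. If $\mathfrak d=\aleph_1$, then $\lim^1\mathbf A\ne0$ by [DSV]. Otherwise $\mathfrak d=2^{\aleph_0}=\aleph_2<2^{\aleph_2}$, and so $\lim^2\mathbf A\ne0$. ∎

## 6. Proof of Theorem C

In degree $1$, Hausdorff gaps obstruct trivializing a coherent family by ccc forcing. In higher degrees there is no such obstruction.

**Proposition 6.1.** *Assume $\mathrm{MA}_\kappa$. If $k\ge2$ and $|X|\le\kappa$, then $H^k(X)=0$.*

*Proof.* In this proof we work with actual families of functions, not their classes modulo finite changes. Call a family $p$ *exact* if every function $(dp)_{\vec x}$ is identically zero.

We use the usual cone construction. Let $c:T^k\to\mathbb Z$ be an alternating function with simplicial coboundary $dc=0$; we call $c$ a *cocycle on $T$*. If $v\in T$, then $b(\vec z)=c(v\vec z)$ is alternating and satisfies $db=c$.

For $a\in\omega\times\omega$ and $F\subseteq X$, put $F^a=\{x\in F:a\in I_x\}$. A family $p$ on $F$ is exact if and only if $\vec x\mapsto p_{\vec x}(a)$ is a cocycle on $F^a$ for every $a$. Taking a cone separately for each $a$ shows that exact families are trivial. Conversely, every trivial class has an exact representative, namely one of the form $d\Psi$.

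Let $\Phi$ be a coherent $k$-family on $X$. Let $\mathbb P$ consist of the exact $k$-families $p$ on finite sets $F_p\subseteq X$ such that $p_{\vec x}=^*\Phi_{\vec x}$ for all $\vec x\in F_p^k$. Order $\mathbb P$ by extension. Each finite subset of $X$ carries only countably many conditions, and by (F2) it carries at least one.

*Claim. If $p,q\in\mathbb P$ agree on $R=F_p\cap F_q$, then they are compatible.*

Let $F=F_p\cup F_q$, and let $r^0$ be any condition on $F$. For each point $a$, define cocycles on $F_p^a$ and $F_q^a$ respectively by
$$c^a_p(\vec x)=p_{\vec x}(a)-r^0_{\vec x}(a),\qquad c^a_q(\vec x)=q_{\vec x}(a)-r^0_{\vec x}(a).$$
They agree on $R^a$. For all but finitely many $a$, both are identically zero.

We write $c^a_p=db_p^a$ and $c_q^a=db_q^a$ as follows.

- If $R^a\ne\emptyset$, take both cones from the same $v\in R^a$. Then $b^a_p$ and $b^a_q$ agree on their common domain $(R^a)^{k-1}$.
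- If $R^a=\emptyset$, take the cones separately, using the empty function for an empty set. Since $k-1\ge1$, the two domains are disjoint.

In either case, extend $b^a_p\cup b^a_q$ by zero to an alternating function $b^a$ on $(F^a)^{k-1}$. Then $db^a$ is a cocycle on $F^a$ extending both $c_p^a$ and $c_q^a$. It is zero for all but finitely many $a$. So
$$r_{\vec x}(a)=r^0_{\vec x}(a)+(db^a)(\vec x)$$
defines a condition extending $p$ and $q$. This proves the claim.

By the claim and the $\Delta$-system lemma, $\mathbb P$ is ccc. The claim also shows that $\{p:x\in F_p\}$ is dense for each $x\in X$: if $x\notin F_p$, amalgamate $p$ with a condition on $\{x\}$.

By $\mathrm{MA}_\kappa$, some filter meets all these dense sets. Its union is an exact family on $X$ representing the same element of $C^k(X)$ as $\Phi$. So $\Phi$ is trivial. ∎

The last ingredient is the standard inductive step in the proof of Goblot's theorem.

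**Lemma 6.2.** *Let $k\ge2$. If $X$ has a filtration with $H^k(X_\alpha)=H^{k-1}(X_\alpha)=0$ for all $\alpha$, then $H^k(X)=0$.*

*Proof.* Let $\Phi\in C^k(X)$ be coherent. We build trivializations $\Psi^\alpha$ of $\Phi{\restriction}X_\alpha$, each extending the earlier ones. Start with any trivialization on $X_0$, and take unions at limits.

Given $\Psi^\alpha$, let $\Psi'$ trivialize $\Phi{\restriction}X_{\alpha+1}$. The family $\Psi^\alpha-\Psi'{\restriction}X_\alpha$ is coherent, so it equals $d\Gamma$ for some $\Gamma\in C^{k-2}(X_\alpha)$. Extend $\Gamma$ arbitrarily to $X_{\alpha+1}$, and put $\Psi^{\alpha+1}=\Psi'+d\Gamma$. The union of the $\Psi^\alpha$ trivializes $\Phi$. ∎

*Proof of Theorem C.* (1) Assume $\mathrm{MA}_{\aleph_2}$. We show by induction on $k\ge2$ that $H^k(X)=0$ whenever $|X|\le\aleph_k$. The case $k=2$ is Proposition 6.1.

Let $k>2$. By (F2) we may assume $|X|=\aleph_k$. Take any filtration of length $\omega_k$. Then $H^k(X_\alpha)=0$ by (F2), and $H^{k-1}(X_\alpha)=0$ by the induction hypothesis. So Lemma 6.2 gives $H^k(X)=0$.

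If $\mathfrak d=\aleph_n$, then $n\geq3$ by $\mathrm{MA}_{\aleph_2}$. Apply the above to a dominating family of size $\aleph_n$, and use (F3) and (F1).

(2) Under MA, we have $\mathfrak b=\mathfrak d=2^{\aleph_0}$. By Proposition 6.1, $H^k(Y)=0$ for all $k\ge2$ and all $Y$ of size $<2^{\aleph_0}$. Since $2^{\aleph_0}\ge\aleph_2$, Proposition 5.1 gives $\lim^2\mathbf A\ne0$. For $n\ge3$, Lemma 6.2 applied to a filtration of $\omega^\omega$ of length $2^{\aleph_0}$ gives $\lim^n\mathbf A=0$. ∎

## References

[Ba] N. Bannister, *Nonvanishing higher derived limits without $w\diamondsuit_{\omega_1}$*, J. Symb. Log. (2025); arXiv:2506.14183.

[Be] J. Bergfalk, *Strong homology, derived limits, and set theory*, Fund. Math. 236 (2017), 71–82.

[BHL] J. Bergfalk, M. Hrušák and C. Lambie-Hanson, *Simultaneously vanishing higher derived limits without large cardinals*, J. Math. Log. 23 (2023), 2250019.

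[BL] J. Bergfalk and C. Lambie-Hanson, *Simultaneously vanishing higher derived limits*, Forum Math. Pi 9 (2021), e4; arXiv:1907.11744.

[Can] R. M. Canjar, *Cofinalities of countable ultraproducts: the main theorem*, Notre Dame J. Formal Logic 30 (1989), 539–542.

[Cas] M. Casarosa, *Nonvanishing derived limits from $\clubsuit$-type principles*, arXiv:2609.03038 (2026).

[CL] M. Casarosa and C. Lambie-Hanson, *Simultaneously nonvanishing higher derived limits*, Adv. Math. 500 (2026), 111076.

[DS] K. J. Devlin and S. Shelah, *A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$*, Israel J. Math. 29 (1978), 239–247.

[DSV] A. Dow, P. Simon and J. E. Vaughan, *Strong homology and the proper forcing axiom*, Proc. Amer. Math. Soc. 106 (1989), 821–828.

[MP] S. Mardešić and A. V. Prasolov, *Strong homology is not additive*, Trans. Amer. Math. Soc. 307 (1988), 725–744.

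[T] S. Todorcevic, *Walks on Ordinals and Their Characteristics*, Progress in Mathematics 263, Birkhäuser, 2007.

[VV] B. Veličković and A. Vignati, *Non-vanishing higher derived limits*, Commun. Contemp. Math. 26 (2024), 2350031.
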